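\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbf A}
\newcommand{\eps}{\varepsilon}
\newcommand{\power}[2]{\bm{#1}^{#2}}
\DeclareMathOperator{\Div}{div}
\allowdisplaybreaks

\begin{document}
\title[Gradient integrability for porous medium systems]{Failure of higher integrability and Calder\'on--Zygmund estimates for porous medium systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an arbitrarily small anisotropic change of the nonlinearity destroys the self-improving property of the porous medium system, for every exponent $m\ne1$. Even for the Laplacian and a continuous right-hand side, the gradient of a H\"older continuous solution can fail any prescribed integrability beyond $L^2$. H\"older continuity of the data in time restores a gain for all convex potentials with H\"older continuous gradient, and we determine the order of this gain. For the isotropic system with $m>\frac{n-2}{n+2}$ we prove a Calder\'on--Zygmund theorem for vector-valued solutions. It covers all exponents below $4$ if $m\ge\frac13$.
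\end{abstract}
\maketitle

\section{Introduction and results}
This paper concerns the integrability of the spatial gradient for systems
\begin{equation}\label{gen}
\partial_tu-\Div\A(x,t,Dv)=\Div F,\qquad v=\nabla\Psi(u),
\end{equation}
where $u\colon\Omega_T=\Omega\times(0,T)\to\R^N$, the set $\Omega\subset\R^n$ is bounded and open, $n\ge2$, and $\Psi$ is convex. The potential $\Psi(u)=\frac1{m+1}|u|^{m+1}$ leads to the porous medium system
\begin{equation}\label{pme}
\partial_tu-\Delta v=\Div F,\qquad v=|u|^{m-1}u .
\end{equation}
For $m_c:=\frac{n-2}{n+2}<m\le1$, B\"ogelein, Duzaar \& Scheven \cite{BDS} proved that $F\in L^\sigma$ with $\sigma>2$ forces $Dv\in L^{2+\eps}_{\rm loc}$ for some small $\eps>0$. Their proof uses the system only through an energy estimate and a gluing lemma, and both have counterparts for every convex $\Psi$. Two questions arise. Is self-improvement a property of the whole class \eqref{gen}, at least for bounded solutions and power-like potentials? And how much integrability passes from $F$ to $Dv$ in \eqref{pme}?

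The answer to the first question is negative. Consider, for $N=2$,
\begin{equation}\label{Psi}
\Psi_{m,k}(u):=\tfrac1{m+1}\big(u_1^2+|u_2|^{2k}\big)^{\frac{m+1}2},\qquad m>0,\ k\ge1 .
\end{equation}
These potentials are convex, and $k=1$ gives \eqref{pme}. We prove that \emph{for every $m\neq1$ and every $k>1$ there is no gain of integrability at all}, in any Orlicz class. This happens for the Laplacian with a continuous $F$. After adding a third component it also happens for $F=0$, with continuous symmetric coefficients close to the identity. The case $m=3$, $k=2$ is a polynomial counterexample. We also identify what the examples lack. If the data are $\gamma$-H\"older continuous in time, then every potential with H\"older continuous gradient admits a gain. For \eqref{Psi} and small $\gamma$, the best gain is comparable to $\gamma$.

Concerning the second question, we show for \eqref{pme} with $m>m_c$ that
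\begin{equation}\label{sm}
F\in L^s\ \Longrightarrow\ Dv\in L^s_{\rm loc}\qquad\text{if }\ 2<s<s_m:=\min\Big\{4,\frac{2(1+m)}{(1-m)_+}\Big\}.
\end{equation}
Thus $s_m=4$ for $m\ge\frac13$, and in particular for all $m>m_c$ if $n\ge4$.

The mechanism behind the counterexample is as follows. For $k>1$ and small $u$, the component $v_2$ is much smaller than $v_1$, but $u_2$ still determines the heat capacity of the first equation. Any spatial pattern can therefore be stored in $u_2$ at a negligible cost in $Dv$. We store a periodic array of tiny discs of huge heat capacity. A weak force that oscillates quickly in time then dissipates a fixed part of its energy next to these discs. The size of the discs is the critical one in the theory of perforated domains; cf.\ Cioranescu \& Murat \cite{CM}. Both positive results rest on the opposite observation: without fast forcing, $Dv$ has a fractional time derivative, and the system can be treated as an elliptic one on each time slice.

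We now place these results in the literature. Self-improvement goes back to Meyers \& Elcrat \cite{ME} for elliptic systems, to Giaquinta \& Struwe \cite{GSt} for parabolic systems, and to Kinnunen \& Lewis \cite{KL} for $p$-growth. Non-negative solutions of porous medium equations were treated by Gianazza \& Schwarzacher \cite{GS1,GS2}. Systems were treated in \cite{BDKS} for $m\ge1$, in \cite{BDS} for $m_c<m\le1$, and, under additional assumptions, in \cite{BDGL} for $m\le m_c$. Doubly nonlinear systems are covered by \cite{MSS,Li} and the references there. All these works have a radial power under the time derivative and yield a small unspecified gain. Larger exponents are known for non-negative solutions of equations. We mention the gradient bounds in \cite{BDGLS} and the $L^4$-bound for the pressure gradient by David \& Perthame \cite{DP}. We are not aware of a previous result like \eqref{sm} for systems.

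Several of our tools are borrowed. Time differences are used as by Alt \& Luckhaus \cite{AL}. Testing with time-independent comparison maps is the idea behind variational solutions \cite{LT,BDMS}. The passage from homogeneous estimates to \eqref{sm} follows the principle of Caffarelli \& Peral \cite{CP} and Acerbi \& Mingione \cite{AM}. The strong maximal function is used as in parabolic Lipschitz truncation; see for instance \cite{KKS}.

\section{Notation and main results}
\subsection{Notations}
We write $\power aq:=|a|^{q-1}a$ and $Q_r:=B_r\times(-r,r)$. The time difference of a map $\varphi$ is $\tau_h\varphi(x,t):=\varphi(x,t+h)-\varphi(x,t)$. For a ball $B$, the concentric ball with $\ell$ times the radius is $\ell B$. The sign $\approx$ denotes two-sided bounds with constants depending only on the fixed parameters. We omit $\mathrm dx$ and $\mathrm dt$ in integrals.

\subsection{General setting and results}
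Let $\Psi\in C^1(\R^N)$ be convex. We assume that $\A=D_\xi f$ for a Carath\'eodory integrand $f(x,t,\xi)$ with $f(x,t,0)=0$ and $\A(x,t,0)=0$, and that
\begin{equation}\label{str}
\begin{aligned}
\big(\A(x,t,\xi)-\A(x,t,\xi')\big)\cdot(\xi-\xi')&\ge\nu|\xi-\xi'|^2,\\
|\A(x,t,\xi)-\A(x,t,\xi')|&\le L|\xi-\xi'|
\end{aligned}
\end{equation}
with $0<\nu\le L$.

\begin{definition}\upshape
Let $F\in L^2(\Omega_T)$. A map $u$ is a \emph{weak solution} of \eqref{gen} if, for some $r\in(1,\infty)$, we have $u\in L^r(\Omega_T)$ and $v=\nabla\Psi(u)\in L^{r'}(\Omega_T)\cap L^2(0,T;W^{1,2}(\Omega))$, and if \eqref{gen} holds in the sense of distributions.
\end{definition}

Our first result is the failure of self-improvement.

\begin{theorem}\label{thm:fail}
Let $n\ge2$, $m>0$, $m\ne1$, $k>1$ and $\Omega_T=B_1\times(0,2)$. Consider
\begin{equation}\label{aniso}
\partial_tu-\Delta v=\Div F,\qquad v=\nabla\Psi_{m,k}(u).
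\end{equation}
\begin{enumerate}
\item[(i)] Let $\mathcal G\colon[0,\infty)\to[0,\infty)$ be non-decreasing with $\mathcal G(\xi)/\xi^2\to\infty$ as $\xi\to\infty$. There are a continuous $F$ with arbitrarily small supremum and a H\"older continuous weak solution $u$ of \eqref{aniso} such that $\mathcal G(|Dv|)$ is not integrable near any point of $B_1\times\{1\}$. The maps $u,v,F$ are smooth for $t\ne1$.
\item[(ii)] There is $C=C(m,k)$ with the following property. If $0<\gamma\le1/C$ and $\mathcal G(\xi)=\xi^{2+C\gamma}$, then $F$ can be taken in $C^{0,\gamma}(\overline{\Omega_T})$.
\end{enumerate}
\end{theorem}

The choice $\mathcal G(\xi)=\xi^2\log(1+\xi)$ gives one solution with $Dv\notin L^{2+\eps}_{\rm loc}$ for all $\eps>0$. The right-hand side can be removed.

\begin{corollary}\label{cor:hom}
Let $N=3$ and $\Psi(u)=\Psi_{m,k}(u_1,u_2)+\frac12u_3^2$, with $m,k,\mathcal G$ as in Theorem \ref{thm:fail}\,{\rm(i)}. There are continuous symmetric coefficients $A(x,t)$, uniformly as close to the identity as we wish, and a H\"older continuous weak solution of $\partial_tu-\Div(A\,Dv)=0$ with $\mathcal G(|Dv|)\notin L^1_{\rm loc}$.
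\end{corollary}

For the next result we call $p>2$ \emph{admissible} if there is $c_p$ such that, for a.e.\ $t$, every $W^{1,2}$-solution of $\Div(\A(x,t,Dw)+X)=0$ on a ball $2B\subset\Omega$ satisfies
\begin{equation}\label{ell}
\fint_B|Dw|^p\le c_p\Big(\fint_{2B}|Dw|^2\Big)^{\frac p2}+c_p\fint_{2B}|X|^p .
\end{equation}
By the elliptic theory \cite{ME}, \cite[Section 6.4]{Giu}, all $p>2$ close to $2$ are admissible. For $\A(\xi)=\xi$ every $p>2$ is admissible.

\begin{theorem}\label{thm:hoelder}
Let $p$ be admissible, $F\in L^p(\Omega_T)$ and $\alpha,\gamma\in(0,1]$. Let $u$ be a weak solution of \eqref{gen} with $|u|\le M$. Assume $\|\nabla\Psi\|_{C^{0,\alpha}(B_{M+1})}\le\Lambda$ and
\[
|\A(x,t,\xi)-\A(x,t',\xi)|\le\Lambda|t-t'|^\gamma|\xi|,\qquad\|\tau_hF\|_{L^2(\Omega\times(0,T-h))}\le\Lambda h^\gamma .
\]
Then $Dv\in L^s_{\rm loc}(\Omega_T)$ for every
\[
s<\frac{2p(1+\theta_o)}{p+2\theta_o},\qquad\text{where }\ \theta_o:=\min\Big\{\gamma,\frac{2\alpha}{1-\alpha}\Big\}.
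\]
The local $L^s$-norms are bounded in terms of the constants above, $\|Dv\|_{L^2}$, $\|F\|_{L^p}$, $s$ and the domains.
\end{theorem}

\begin{remark}\upshape
The gradient of $\Psi_{m,k}$ is locally H\"older continuous. Hence, for small $\gamma$ and $F\in C^{0,\gamma}$, all bounded solutions of \eqref{aniso} have $Dv\in L^s_{\rm loc}$ for $s<2+2\gamma$. By Theorem \ref{thm:fail}\,(ii) this gain has the correct order.
\end{remark}

In the isotropic case neither regularity of $F$ nor boundedness of $u$ is needed.

\begin{theorem}\label{thm:cz}
Let $N\ge1$, $m>m_c$ and $2<s<s_m$, with $s_m$ from \eqref{sm}. If $F\in L^s(\Omega_T)$ and $u\in C^0((0,T);L^{1+m}(\Omega))$ is a weak solution of \eqref{pme}, then $D\power um\in L^s_{\rm loc}(\Omega_T)$.
\end{theorem}

\begin{remark}\upshape
For $m=1$ the system \eqref{aniso} splits into a heat equation and a porous medium equation. So for $m>m_c$ and $k\ge1$, bounded solutions of \eqref{aniso} with bounded $F$ always have a higher integrable gradient \emph{if and only if} $k=1$ or $m=1$. We do not claim that $s_m$ is optimal for a given $m$. The counterexample needs two components, and it says nothing about scalar equations with a general nonlinearity.
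\end{remark}

\section{Auxiliary material}
We use the following standard facts. If a bounded function $\phi\ge0$ satisfies $\phi(r_1)\le\frac12\phi(r_2)+A(r_2-r_1)^{-a}$ for $r\le r_1<r_2\le2r$, then $\phi(r)\le c(a)Ar^{-a}$; see \cite[Lemma 6.1]{Giu}. We call this the iteration lemma.

For $q=1/m$, $\Psi(u)=\frac1{m+1}|u|^{m+1}$ and $a,b\in\R^N$ we have (cf.\ \cite[Lemma 8.3]{Giu}, \cite[Lemma 2.3]{BDKS})
\begin{equation}\label{alg}
\begin{aligned}
\Psi(\power bq)-\Psi(\power aq)-a\cdot(\power bq-\power aq)&\approx(\power bq-\power aq)\cdot(b-a)\\
&\approx|\power bq-\power aq||b-a|\approx(|a|+|b|)^{q-1}|b-a|^2 .
\end{aligned}
\end{equation}
If $\varphi$ vanishes on the lateral boundary of a cylinder and $s,\ell\ge1$, then by \cite[Proposition I.3.1]{DiB}
\begin{equation}\label{emb}
\iint|\varphi|^{\frac{s(n+\ell)}n}\le c\Big(\sup_t\int|\varphi|^\ell\Big)^{\frac sn}\iint|D\varphi|^s .
\end{equation}

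Let $M_x,M_t$ be the non-centered maximal operators in space and in time, and let $\mathcal M:=M_tM_x$. For $0\le H\in L^p(\R^{n+1})$ with $p>1$, the function $\mathcal MH$ is lower semicontinuous and $H\le M_xH\le\mathcal MH$ a.e. Since $\mathcal M$ is bounded on $L^p$ and on $L^\infty$,
\begin{equation}\label{max}
|\{\mathcal MH>\lambda^2\}|\le c\lambda^{-2p}\iint_{\{H>\lambda^2/2\}}H^p .
\end{equation}

The following result is the starting point for Theorem \ref{thm:cz}.

\begin{theorem}[\cite{BDKS} for $m\ge1$, \cite{BDS} for $m\le1$]\label{thm:known}
Under the assumptions of Theorem \ref{thm:cz}, $D\power um\in L^{s_o}_{\rm loc}(\Omega_T)$ for some $s_o>2$.
\end{theorem}

\begin{lemma}\label{lem:coco}
Let $\Psi$ be as in Theorem \ref{thm:hoelder}, let $|u|,|u'|\le M$, and put $v=\nabla\Psi(u)$, $v'=\nabla\Psi(u')$. Then
\[
\Psi(u')-\Psi(u)-v\cdot(u'-u)\ge c(\alpha,\Lambda)^{-1}|v'-v|^{1+\frac1\alpha}.
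\]
\end{lemma}
\begin{proof}
We may assume $v'\ne v$. Put $e=\frac{v'-v}{|v'-v|}$ and $r=(\frac{|v'-v|}{4\Lambda})^{1/\alpha}\le1$. The claim follows from
\[
\Psi(u)+v\cdot(u'-re-u)\le\Psi(u'-re)\le\Psi(u')-r\,v'\cdot e+\Lambda r^{1+\alpha}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:zyg}
Let $0<\theta<1$, and let $P\colon[0,r_o]\to[-A,A]$ satisfy $|P(2r)-2P(r)+P(0)|\le Ar^\theta$. Then $|P(r)-P(0)|\le c(\theta,r_o)Ar^\theta$.
\end{lemma}
\begin{proof}
Assume $P(0)=0$, choose $J$ with $r_o/2<2^Jr\le r_o$, and use
\[
P(r)=2^{-J}P(2^Jr)-\sum_{j=0}^{J-1}2^{-j-1}\big(P(2^{j+1}r)-2P(2^jr)\big).\qedhere
\]
\end{proof}

\section{Energy bounds}
All energy bounds in this paper come from one identity.

\begin{lemma}\label{lem:energy}
Let $\partial_tu=\Div G$ with $G\in L^2(\Omega_T)$, and let $\Psi\in C^1(\R^N)$ be convex. Assume $u\in L^r(\Omega_T)$ and $v=\nabla\Psi(u)\in L^{r'}(\Omega_T)\cap L^2(0,T;W^{1,2}(\Omega))$. Then for all $t,t'$ outside a null set, all $\zeta\in C_0^\infty(\Omega)$ and all $w\in L^{r'}(\Omega)\cap W^{1,2}(\Omega)$,
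\begin{align}
\int_\Omega\big(u(t')-u(t)\big)\cdot\zeta w&=-\int_t^{t'}\!\!\int_\Omega G\cdot D(\zeta w),\label{glue}\\
\int_\Omega\zeta\big[\Psi(u)-u\cdot w\big]\Big|_t^{t'}&=-\int_t^{t'}\!\!\int_\Omega G\cdot D\big(\zeta(v-w)\big).\label{energy}
\end{align}
For the solutions in Theorem \ref{thm:cz} and their potential, the null set is empty.
\end{lemma}
\begin{proof}
Let $t,t'$ be Lebesgue points of $t\mapsto(u(t),\Psi(u(t)))\in L^r\times L^1$. Then \eqref{glue} holds for smooth $w$, and hence for all $w$ by mollification. By convexity,
\[
\tau_hu\cdot v\le\tau_h\Psi(u)\le\tau_hu\cdot v(\cdot,\cdot+h).
\]
Multiply by $\zeta/h$ with $\zeta\ge0$ and integrate over $\Omega$. By \eqref{glue}, both outer terms converge to $-\int_\Omega G\cdot D(\zeta v)$ in $L^1_{\rm loc}(0,T)$ as $h\downarrow0$. This proves \eqref{energy} for $w=0$ and $\zeta\ge0$. Linearity in $\zeta$ and \eqref{glue} give the general case.
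\end{proof}

\section{Failure of higher integrability}
\subsection{A linear equation with a perforated weight}
\begin{lemma}\label{lem:lin}
Let $J\in\N$ be large and $R:=Je^{J^2}$. There are smooth functions $\varrho(y)$, $Y(y,s)$ and a smooth vector field $X(y,s)$ on $\R^2\times\R$, which are $2$-periodic in $y_1,y_2$ and $2\pi$-periodic in $s$, such that
\begin{equation}\label{lin}
\varrho\,\partial_sY=\Div(DY+X),\qquad1\le\varrho\le2R^2,\qquad|Y|+|X|\le c .
\end{equation}
Their derivatives up to second order are bounded by $cR^4$. The means over a period cell in $(y,s)$ satisfy
\begin{equation}\label{conc}
\fint|DY|^2\le c,\qquad\fint|DY|^2\,\mathbf 1_{\{|DY|\ge R^{1/3}\}}\ge\frac1c .
\end{equation}
The constant $c$ does not depend on $J$.
\end{lemma}
\begin{proof}
Fix a radial $\varrho_o\in C_0^\infty(B_1)$ with $0\le\varrho_o\le1$ and $\varrho_o=0$ near the origin, $\varrho_o\not\equiv0$. Let $Z_o$ be the complex radial solution of $\Delta Z_o=i\varrho_oZ_o$ that equals $1$ near the origin. For $|y|\ge1$ we have $Z_o=c_1\log|y|+c_2$. If $c_1=0$, then multiplication by $\overline{Z_o}$ gives $\int_{B_1}(|DZ_o|^2+i\varrho_o|Z_o|^2)=0$, which is impossible. After dividing by $c_1$ we may thus assume $Z_o=\log|y|+c_o$ for $|y|\ge1$.

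Let $\zeta\in C_0^\infty(B_{1/2})$ equal $1$ on $B_{1/4}$. On the square $[-\frac1{2J},\frac1{2J}]^2$ put
\[
\varrho(y):=1+R^2\varrho_o(Ry),\qquad Z(y):=1+\zeta(Jy)\big(J^{-2}Z_o(Ry)-1\big),
\]
and extend both functions with period $1/J$. Then $|Z|\le c$. For $J|y|\le\frac14$ we have $i\varrho Z-\Delta Z=iZ$. For $J|y|\ge\frac14$ we have $\varrho=1$ and
\[
J^{-2}Z_o(Ry)-1=J^{-2}\big(\log(J|y|)+c_o\big),
\]
so that $|\Delta Z|\le c$ there. Hence $|i\varrho Z-\Delta Z|\le c$ everywhere.

With $\Theta(y):=\cos\pi y_1$ define $Y:=\operatorname{Re}(e^{is}\Theta Z)$. Then
\[
\varrho\,\partial_sY-\Delta Y=\operatorname{Re}\Big(e^{is}\big[\phi-2\partial_1(Z\partial_1\Theta)\big]\Big),\qquad\phi:=\Theta\,(i\varrho Z-\Delta Z-\pi^2Z).
\]
The function $\phi$ is bounded and satisfies $\phi(y+e_1)=-\phi(y)$. Its primitive in $y_1$ is therefore bounded and $2$-periodic. So \eqref{lin} holds with
\[
X:=\operatorname{Re}\Big(e^{is}\Big[\int_0^{y_1}\phi-2Z\partial_1\Theta\Big]\Big)e_1 .
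\]
The bounds for the derivatives are immediate.

Each square has area $J^{-2}$, and the integral of $|DZ|^2$ over it is at most $cJ^{-4}(1+J^2)$. This gives the first bound in \eqref{conc}. On the annulus $R^{-1}<|y|<J^{-1}e^{-J^2/2}$ the gradient $DZ$ is real and
\[
|DZ|=J^{-2}|y|^{-1}\ge J^{-1}e^{J^2/2}.
\]
The integral of $|DZ|^2$ over this annulus equals $\pi J^{-2}$. For large $J$ we have $|\Theta|\ge\frac12$ on at least half of the squares. On their annuli, and for $|\cos s|\ge\frac12$, we obtain $|DY|\ge\frac14|DZ|-c\ge\frac18|DZ|\ge R^{1/3}$. This gives the second bound.
\end{proof}

\subsection{Storing the weight in the second component}
From now on we regard $\varrho,Y,X$ as functions of $y\in\R^n$ that do not depend on $y_3,\dots,y_n$. Let $m\ne1$ and $k>1$. Constants depend on $n,m,k$.

\begin{lemma}\label{lem:block}
There is $\Gamma=\Gamma(m,k)\ge1$ with the following property. Let $I\subset(0,1)$ be an open interval and $\delta\in(0,1]$. Let $R$ be as in Lemma \ref{lem:lin}, with $R^{-1}\le\min\{\delta,|I|\}$. Then there are smooth $u,v,F$ that solve \eqref{aniso} and vanish for $t$ outside a compact subset of $I$. On $B_1\times I$ they satisfy
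\[
|u|\le cR^{-1},\qquad|F|\le c\delta,\qquad|\nabla_{x,t}u|+|\nabla_{x,t}F|\le cR^\Gamma .
\]
For every ball $B\subset B_1$ of radius at least $c/R$,
\begin{equation}\label{block}
\iint_{B\times I}|Dv|^2\le c\,\delta^2|B||I|,\qquad\iint_{(B\times I)\cap\{|Dv|\ge\frac12\delta R^{1/3}\}}|Dv|^2\ge\frac{\delta^2|B||I|}c .
\end{equation}
\end{lemma}
\begin{proof}
Put $\mu:=k(m-1)\ne0$ and $\omega:=km+k-1>0$. With a large $\Gamma_o=\Gamma_o(m,k)$, to be chosen below, let
\[
\kappa:=R^{-\Gamma_o},\qquad a:=\kappa^{\frac2{k-1}},\qquad h:=\kappa a^{km},\qquad r:=\frac h\delta,\qquad\vartheta:=a^{-\mu}r^2=\frac{\kappa^2a^{km+k}}{\delta^2}.
\]
The functions $\varrho,Y,X$ are evaluated at $(y,s)=(x/r,t/\vartheta)$.

Take cutoff functions $\chi,\tilde\chi\in C_0^\infty(I;[0,1])$, obtained from fixed ones by an affine change of variable. We require that $\chi=1$ on the middle third of $I$, that $\tilde\chi=1$ near $\operatorname{spt}\chi$, and that $\tilde\chi^\omega$ is smooth. Define
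\[
u_1:=\chi\,\kappa a^k\varrho Y,\qquad u_2:=\tilde\chi\,a\varrho^{-1/\mu},\qquad z:=\chi\,\kappa\varrho^{\frac m{m-1}}Y .
\]
Then $u_1=zu_2^k$. Since $\nabla\Psi_{m,k}(u)=(u_1^2+u_2^{2k})^{\frac{m-1}2}(u_1,ku_2^{2k-1})$ for $u_2>0$, and since $a^\omega=h\kappa$, we find
\[
v=h\,(1+z^2)^{\frac{m-1}2}\Big(\chi Y,\ k\kappa\,\tilde\chi^\omega\varrho^{-\omega/\mu}\Big).
\]
As $h/r=\delta$, it follows that
\begin{equation}\label{Dv}
Dv=\delta\big[(\chi\,D_yY,0)+\mathcal R\big],\qquad|\mathcal R|\le c\,\kappa R^{c_1},
\end{equation}
where $c_1=c_1(m,k)$ does not depend on $\Gamma_o$. From $\kappa a^k/\vartheta=h/r^2$ and \eqref{lin} we get
\[
\partial_tu=\Div_x\big(\delta\chi\,(D_yY+X),0\big)+g,\qquad g:=\big(\chi'\kappa a^k\varrho Y,\ \tilde\chi'a\varrho^{-1/\mu}\big).
\]
Therefore \eqref{aniso} holds with
\[
F:=\delta(\chi X,0)-\delta\mathcal R+\Big(\int_0^{x_1}g\Big)\otimes e_1 .
\]

Both $\kappa$ and $a$ are negative powers of $R$ whose exponents grow with $\Gamma_o$; this is where $k>1$ is used. We can thus fix $\Gamma_o$ so that
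\[
|\mathcal R|\le1,\qquad|u|+|g|\le cR^{-1},\qquad r\le R^{-1},\qquad\vartheta\le R^{-2}.
\]
Then $|F|\le c\delta$ on $B_1\times I$. All parameters are bounded above and below by fixed powers of $R$, which gives the bound $cR^\Gamma$ for the derivatives. The ball $B$ and the middle third of $I$ contain many periods. Hence \eqref{block} follows from \eqref{conc} and \eqref{Dv}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fail}}
Apply Lemma \ref{lem:block} on the intervals $I_j:=(1-2^{1-j},1-2^{-j})$, $j\in\N$, with parameters $\delta_j\to0$ and $R_j\ge\max\{2^j,\delta_j^{-1}\}$. Let $u,F$ be the sums of the resulting maps. They vanish for $t\ge1$.

The summands have disjoint supports and tend to zero uniformly. So $u$ and $F$ are continuous, and $Dv\in L^2$ by \eqref{block}. The system holds classically for $t\ne1$, and hence weakly on $\Omega_T$, because $u$ is continuous across $t=1$. Interpolating $|u|\le cR_j^{-1}$ with $|\nabla_{x,t}u|\le cR_j^\Gamma$ shows that $u$ is H\"older continuous with exponent $1/(\Gamma+1)$.

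For (i) take $\delta_j=2^{-j}\delta_o$ with $\delta_o$ small. Choose $R_j$ so large that $\mathcal G(\xi)\ge4^j\delta_j^{-2}\xi^2$ for $\xi\ge\frac12\delta_jR_j^{1/3}$. For each ball $B\subset B_1$ and all large $j$, \eqref{block} gives
\[
\iint_{B\times I_j}\mathcal G(|Dv|)\ge2^j|B|/c .
\]

For (ii) put $C:=26\Gamma$, $\eta:=2\Gamma\gamma\le\frac1{13}$ and $\delta_j:=R_j^{-\eta}$, with $R_j^{\eta/6}\ge4^j$. The $C^{0,\gamma}$-seminorm of the $j$-th summand of $F$ is at most $c\,\delta_j^{1-\gamma}R_j^{\Gamma\gamma}\le c$. Each summand vanishes at the ends of its interval, so $F\in C^{0,\gamma}$. Since $C\gamma=13\eta$ and $\delta_jR_j^{1/3}\ge R_j^{1/6}$, we conclude that
\[
\iint_{B\times I_j}|Dv|^{2+C\gamma}\ge c^{-1}|B|\,2^{-j}R_j^{-2\eta+13\eta/6}\ge2^j|B|/c .\qed
\]

\subsection{Proof of Corollary \ref{cor:hom}}
Add the component $u_3=v_3=x_1$, with $F_3=0$, to the solution from Theorem \ref{thm:fail}\,(i). Then $\xi:=Dv\in\R^{3n}$ satisfies $|\xi|\ge1$. The symmetric matrix
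\[
A:=\mathrm{Id}+\frac{F\otimes\xi+\xi\otimes F}{|\xi|^2}-\frac{(F\cdot\xi)\,\xi\otimes\xi}{|\xi|^4}
\]
satisfies $A\xi=\xi+F$ and $|A-\mathrm{Id}|\le3|F|$. It is smooth for $t\ne1$ and tends to $\mathrm{Id}$ uniformly as $t\to1$. \qed

\section{Data that are H\"older continuous in time}
In this section we prove Theorem \ref{thm:hoelder}. Put $G:=\A(x,t,Dv)+F$. All norms are taken over compact subcylinders, all shifts are small, and $C$ depends on the quantities listed in the theorem.

\subsection{Time regularity of the gradient}
\begin{lemma}\label{lem:time}
For every $\theta\in[0,\theta_o)$ and every compact subcylinder,
\begin{equation}\label{St}
\|\tau_hDv\|_{L^2}^2\le Ch^\theta,\qquad\iint|\tau_hv|^{1+\frac1\alpha}\le Ch^{1+\theta}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\zeta(x)$ and $\chi(t)$ be non-negative cutoff functions. We use \eqref{energy} with $t'=t+h$ and $w=v(t)$, multiply by $\chi(t)/h$ and integrate in $t$. Lemma \ref{lem:coco} gives
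\[
\frac1{Ch}\iint\chi\zeta|\tau_hv|^{1+\frac1\alpha}+\fint_0^h\!\iint\chi\zeta\,G(t+r)\cdot\tau_rDv\le\sup_{0<r<h}|I(r)|,
\]
where the mean is taken in $r$ and
\[
I(r):=\iint\chi\,G(t+r)\cdot(\tau_rv\otimes D\zeta).
\]
By \eqref{str} and the H\"older continuity of $\A$ in time,
\[
\A\big(x,t+r,Dv(t+r)\big)\cdot\tau_rDv\ge\tau_r\big[f(\cdot,\cdot,Dv)\big]+\tfrac\nu2|\tau_rDv|^2-\Lambda r^\gamma|Dv|^2 .
\]
Moving the difference onto $\chi$ shows that the first term on the right contributes $O(r)$. In the same way, $\iint\chi\zeta\,F(t+r)\cdot\tau_rDv=O(r^\gamma)$. Hence
\begin{equation}\label{main6}
\frac1h\iint\chi\zeta|\tau_hv|^{1+\frac1\alpha}+\fint_0^h\!\iint\chi\zeta|\tau_rDv|^2\le Ch^\gamma+C\sup_{0<r<h}|I(r)| .
\end{equation}
On a smaller cylinder the mean over $r$ controls $\|\tau_hDv\|^2_{L^2}$, because $\tau_h$ is the sum of $\tau_r$ and a shift of $\tau_{h-r}$. Since $I$ is bounded, \eqref{St} holds for $\theta=0$.

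Suppose that \eqref{St} holds on all compact subcylinders for some $\theta<\theta_o$. Then
\[
\|\tau_rG\|_{L^2}\le Cr^{\theta/2},\qquad\|\tau_rv\|_{L^2}\le Cr^{\frac{\alpha(1+\theta)}{1+\alpha}}.
\]
Put $P(r):=\iint\chi\,G(t)\cdot(v(t-r)\otimes D\zeta)$. Then $I(r)=P(0)-P(r)+O(r)$, and
\[
|P(2r)-2P(r)+P(0)|=\Big|\iint\tau_r(\chi G)\cdot\big((\tau_rv)(t-r)\otimes D\zeta\big)\Big|\le Cr^{S(\theta)},
\]
where $S(\theta):=\frac\theta2+\frac{\alpha(1+\theta)}{1+\alpha}$. By Lemma \ref{lem:zyg} and \eqref{main6}, the bounds \eqref{St} hold with every exponent $\theta'<\min\{\gamma,S(\theta)\}$. Finally,
\[
S(\theta)-\theta=\frac{2\alpha-(1-\alpha)\theta}{2(1+\alpha)}
\]
is bounded below by a positive constant on compact subsets of $[0,\theta_o)$. So each $\theta<\theta_o$ is reached in finitely many steps.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hoelder}}
Fix $\theta\in(0,\theta_o)$. For small $h$ put
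\[
r:=\sqrt h,\qquad E:=\fint_t^{t+h}G-G(t).
\]
Lemma \ref{lem:time} gives $\|E\|_{L^2}^2\le Ch^\theta$. By \eqref{glue}, we have $\Div(G+E)=\tau_hu/h$ on a.e.\ time slice, and $|\tau_hu/h|\le Cr^{-2}$. Fix such a slice and a ball $B$ of radius $r$. Integrating in one variable, we write $\tau_hu/h=-\Div X$ on $3B$ with $|X|\le C/r$. Thus
\[
\Div\big(\A(x,t,Dv)+F+X+E\big)=0\qquad\text{on }3B .
\]
Since $v$ is bounded, Caccioppoli's inequality yields
\begin{equation}\label{cacc}
\fint_{2B}|Dv|^2\le C\fint_{3B}\big(r^{-2}+|F|^2+|E|^2\big).
\end{equation}
We claim that for every $\lambda>0$
\begin{equation}\label{tail}
\int_{B\cap\{|Dv|>\lambda\}}|Dv|^2\le C\int_{3B}|E|^2+C\lambda^{2-p}\int_{3B}\big(r^{-p}+|F|^p\big).
\end{equation}

If $\int_{3B}|E|^2\ge\int_{3B}(r^{-2}+|F|^2)$, this follows from \eqref{cacc}. Otherwise, let $w\in v+W_0^{1,2}(2B)$ solve $\Div(\A(x,t,Dw)+F+X)=0$. By monotonicity, $\nu\|Dv-Dw\|_{L^2(2B)}\le\|E\|_{L^2(2B)}$. Together with \eqref{ell} and \eqref{cacc} this gives
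\[
\int_B|Dw|^p\le C\int_{3B}\big(r^{-p}+|F|^p\big).
\]
On $\{|Dv|>\lambda\}$ we have $|Dv|^2\le4|Dv-Dw|^2+2^p\lambda^{2-p}|Dw|^p$, so \eqref{tail} follows.

We sum \eqref{tail} over a cover with bounded overlap and integrate in time. On each compact subcylinder this gives
\[
\iint_{\{|Dv|>\lambda\}}|Dv|^2\le C\big(h^\theta+\lambda^{2-p}h^{-p/2}\big).
\]
For large $\lambda$ choose $h=\lambda^{-\frac{2(p-2)}{p+2\theta}}$. The right-hand side becomes $C\lambda^{-\eps}$ with $2+\eps=\frac{2p(1+\theta)}{p+2\theta}$. Hence $Dv\in L^s_{\rm loc}$ for $s<2+\eps$. Letting $\theta\uparrow\theta_o$ finishes the proof. \qed

\section{Proof of the Calder\'on--Zygmund estimate}
Throughout this section $m>m_c$, and
\[
q:=\frac1m,\qquad\bar q:=\max\{2,q+1\},\qquad\varkappa:=\frac{2(n+q+1)}{n\bar q}.
\]
The condition $m>m_c$ ensures that $\varkappa>1$ and that $W^{1,2}$ embeds locally into $L^{\bar qr}$ for some $r>1$.

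\subsection{Normalized solutions}
For $a\in\R^N$ and $d>0$ let $e(a,d):=(|a|+d)^{q-1}d^2$. For $\ell\ge1$,
\begin{equation}\label{e}
\ell\,e(a,d)\le e(a,\ell d)\le\ell^{\bar q}e(a,d),\qquad e(a',d)\le c(\ell)\,e(a,d)\ \text{ if }|a-a'|\le\ell d .
\end{equation}
Let $\mathcal F$ be the family consisting of the maps
\[
\beta_b(w):=(1+|b|)^{1-q}\big(|b+w|^{q-1}(b+w)-\power bq\big),\qquad b\in\R^N,
\]
and their limits as $|b|\to\infty$. These limits are the linear maps $\mathrm{Id}+(q-1)\hat b\otimes\hat b$ with $|\hat b|=1$. The family $\mathcal F$ is sequentially compact under locally uniform convergence.

Each $\beta\in\mathcal F$ is strictly monotone, and $\beta^{-1}=\nabla\Psi_\beta$ for a convex $\Psi_\beta$ with $\Psi_\beta(0)=0$. On bounded sets, $\beta^{-1}$ is H\"older continuous with exponent $\min\{1,m\}$, uniformly in $\beta$. The function $W_\beta:=\Psi_\beta\circ\beta$ depends continuously on $\beta$. By \eqref{alg} we have $W_{\beta_b}(w)\approx e(b,|w|)/e(b,1)$, and uniformly in $\beta$,
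\begin{equation}\label{W}
|w|+|\beta(w)|\le c\big(1+W_\beta(w)\big),\qquad W_\beta(w)\le c\big(1+|w|^{\bar q}\big).
\end{equation}

For a cylinder $Q$, let $\mathcal S(Q,K_o)$ be the set of triples $(\beta,w,F)$ with $\beta\in\mathcal F$ such that, in the weak sense on $Q$,
\[
\partial_t\beta(w)-\Delta w=\Div F,\qquad\operatorname*{ess\,sup}_t\int W_\beta(w)+\iint_Q\big(|Dw|^2+|F|^2\big)\le K_o .
\]

\begin{lemma}\label{lem:comp}
Let $(\beta_j,w_j,F_j)\in\mathcal S(Q,K_o)$ with $F_j\to0$ in $L^2$. Along a subsequence, $\beta_j\to\beta$, $w_j\to w$ and $Dw_j\to Dw$ in $L^2_{\rm loc}(Q)$, where $(\beta,w,0)\in\mathcal S(Q,K_o)$.
\end{lemma}
\begin{proof}
Write $W_j:=W_{\beta_j}(w_j)$. By \eqref{W} and Poincar\'e's inequality, $w_j$ is bounded in $L^\infty_tL^1_x\cap L^2_tW^{1,2}_x$. By \eqref{emb}, $|w_j|^2$ is locally equi-integrable. For $\vartheta:=2/(\bar qr)<1$, H\"older's and Sobolev's inequalities give
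\[
\int W_j^{1+\vartheta(r-1)}\le\Big(\int W_j\Big)^{1-\vartheta}\Big(\int W_j^r\Big)^\vartheta\le c\big(1+\|w_j(t)\|_{W^{1,2}}^2\big).
\]
So $W_j$ and $\beta_j(w_j)$ are equi-integrable as well.

Using \eqref{glue} with the comparison map $\tau_hw_j(t)$, we find $\iint\tau_h\beta_j(w_j)\cdot\tau_hw_j\le Ch$ on compact subcylinders. The maps in $\mathcal F$ are uniformly strictly monotone on bounded sets. Hence $\tau_hw_j\to0$ as $h\to0$, first in measure and then in $L^2_{\rm loc}$, uniformly in $j$. By the Fr\'echet--Kolmogorov theorem, a subsequence converges to some $w$ in $L^2_{\rm loc}$ and a.e. We may also assume that $\beta_j\to\beta$ and $Dw_j\rightharpoonup Dw$.

Then $\beta_j(w_j)\to\beta(w)$ and $W_j\to W_\beta(w)$ in $L^1_{\rm loc}$, and $(\beta,w,0)\in\mathcal S(Q,K_o)$. For $\eta\in C_0^\infty(Q)$, \eqref{energy} gives
\[
\iint\eta|Dw_j|^2=\iint\Big[W_j\,\partial_t\eta-(Dw_j+F_j)\cdot(w_j\otimes D\eta)-\eta F_j\cdot Dw_j\Big].
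\]
The right-hand side converges to the same expression for $(\beta,w,0)$, which equals $\iint\eta|Dw|^2$. So the gradients converge strongly.
\end{proof}

\subsection{The homogeneous system}
\begin{lemma}\label{lem:hom}
If $2<\sigma<s_m$ and $(\beta,w,0)\in\mathcal S(Q_4,K_o)$, then $\iint_{Q_1}|Dw|^\sigma\le C(n,N,m,\sigma,K_o)$.
\end{lemma}
\begin{proof}
For linear $\beta$ the system splits into heat equations, so let $\beta=\beta_b$. It suffices to prove $|w|\le C$ on $Q_2$, with $C$ independent of $b$. Indeed, we can then apply Theorem \ref{thm:hoelder} with $\gamma=1$, $\alpha=\min\{1,m\}$ and $p$ large, for which $2+2\theta_o=s_m$.

The map $V:=(b+w)/(1+|b|)$ solves $\partial_t\power Vq=\Delta V$, and $\iint_{Q_4}|V|^{\bar q}\le C$.

\emph{Step 1: $|V|\le C$ on $Q_3$.} Let $l\ge1$, $l_j:=l(2-2^{-j})$ and $y_j:=(|V|-l_j)_+$. Put $Q^j:=Q_{3+2^{-j}}$ and $Y_j:=\iint_{Q^j}y_j^{\bar q}$. We apply Lemma \ref{lem:energy} to the radial convex potential whose gradient at $\power Vq$ is $y_{j+1}V/|V|$. Its value at $\power Vq$ lies between $c^{-1}|V|^{q-1}y_{j+1}^2$ and $|V|^{q+1}\mathbf 1_{\{y_{j+1}>0\}}$. On $\{y_{j+1}>0\}$ we have $1\le|V|\le2^{j+2}y_j$. The usual choice of cutoff functions therefore gives, on $Q^{j+1}$,
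\[
\sup_t\int y_{j+2}^{q+1}+\iint\big(|Dy_{j+2}|^2+y_{j+2}^2\big)\le c^{j+1}Y_j .
\]
Moreover, $|Q^j\cap\{y_{j+2}>0\}|\le c^{j+1}l^{-\bar q}Y_j$. By \eqref{emb} and H\"older's inequality,
\[
Y_{j+2}\le c^{j+1}\,l^{-\bar q(1-1/\varkappa)}\,Y_j^{1+\frac2{n\varkappa}} .
\]
Since $\varkappa>1$, we get $Y_{2j}\to0$ for a sufficiently large $l=l(n,m,K_o)$. This proves Step 1, and with it the lemma for bounded $|b|$.

\emph{Step 2: large $|b|$.} We use the classical blow-up argument of partial regularity theory. Let $(V)_{z,\rho}$ be the mean of $V$ over the cylinder $B_\rho(x)\times(t-\rho^2,t+\rho^2)\subset Q_3$ with center $z=(x,t)$. Let $\mathcal E(z,\rho)$ be the root mean square of $V-(V)_{z,\rho}$ over this cylinder. We claim that there are $\kappa,\eps_*\in(0,1)$, depending only on $n,N,m,K_o$, such that
\begin{equation}\label{decay}
\mathcal E(z,\rho)\le\eps_*,\quad\tfrac14\le|(V)_{z,\rho}|\le2\quad\Longrightarrow\quad\mathcal E(z,\kappa\rho)\le\tfrac12\mathcal E(z,\rho).
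\end{equation}

Suppose that this fails for a given $\kappa$. After parabolic rescaling, we obtain counterexamples $V_j$ on $Q_1$ with $|V_j|\le C$, with means $a_j$ and with excesses $\eps_j\to0$. Up to a change of the time scale by a factor $\approx1$, the map $w_j:=(V_j-a_j)/\eps_j$ solves the homogeneous system for $\beta_j:=\beta_{a_j/\eps_j}$. Since $|V_j|\le C$ and $|a_j|\ge\frac14$, we have $W_{\beta_j}(w_j)\le C|w_j|^2$. So \eqref{energy} provides the bounds required in Lemma \ref{lem:comp} on smaller cylinders. A subsequence converges in $L^2_{\rm loc}$ to a solution of a linear system, whose excess at radius $\kappa$ is at most $C\kappa$. This is a contradiction if $C\kappa<\frac12$.

Now let $z\in Q_2$. Since $\|w\|_{L^2(Q_4)}\le C$, we have
\[
\mathcal E(z,1)+\Big|(V)_{z,1}-\frac b{1+|b|}\Big|\le\frac C{1+|b|}.
\]
For large $|b|$ we can iterate \eqref{decay}, because the means move by at most $C\mathcal E(z,1)$ in total. At Lebesgue points this gives $|V(z)-(V)_{z,1}|\le C/(1+|b|)$, and hence $|w(z)|\le C$.
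\end{proof}

\begin{lemma}\label{lem:tail}
Given $\sigma\in(2,s_m)$ and $K_o$, there is $C_\sigma$ with the following property. For every $K\ge1$ there is $\delta>0$ such that each $(\beta,w,F)\in\mathcal S(Q_4,K_o)$ with $\|F\|_{L^2}\le\delta$ satisfies
\[
\iint_{Q_1\cap\{|Dw|>K\}}|Dw|^2\le C_\sigma K^{2-\sigma}.
\]
\end{lemma}
\begin{proof}
Let $C_\sigma$ be larger than the constant in Lemma \ref{lem:hom}. If the claim failed for some $K$, Lemma \ref{lem:comp} would give a homogeneous solution with $\iint_{Q_1\cap\{|Dw|\ge K\}}|Dw|^2\ge C_\sigma K^{2-\sigma}$. This contradicts Lemma \ref{lem:hom}.
\end{proof}

\subsection{Estimate on super-level sets}
Let $u$ be a solution of \eqref{pme} on $Q_2$, in the class of Theorem \ref{thm:cz}. For $M\ge1$ put
\[
\Phi:=\big(|F|^2+|v|^2+|v|^{q+1}\big)^{\frac12},\qquad H:=\big(|Dv|^2+M\Phi^2\big)\mathbf 1_{Q_2},
\]
and assume $H\in L^p$ for some $p>1$.

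\begin{proposition}\label{prop:level}
Let $2<\sigma<s_m$ and $K\ge1$. There is $M=M(n,N,m,\sigma,K)$ such that
\begin{equation}\label{level}
\iint_{Q_1\cap\{|Dv|>K\lambda\}}|Dv|^2\le c\,K^{2-\sigma}\lambda^2\,|\{\mathcal MH>\lambda^2\}|
\end{equation}
for all $\lambda\ge\lambda_o:=c(M,p)\big(1+\iint H^p\big)^{\frac1{n(\varkappa-1)}}$. The constant $c$ in \eqref{level} depends only on $n,N,m,\sigma$.
\end{proposition}
\begin{proof}
The set $O:=\{\mathcal MH>\lambda^2\}$ is open. Let $E$ be the set of $z=(x,t)\in Q_{3/2}\setminus O$ such that $H(z)\le M_xH(z)\le\lambda^2$, $v(t)\in W^{1,2}$, and $x$ is a Lebesgue point of $v(t)$. It differs from $Q_{3/2}\setminus O$ by a null set. For $z\in E$ and $d>0$ put
\[
Q(z,d):=B_{d/\lambda}(x)\times\big(t-\lambda^{-2}e(v(z),d),\ t+\lambda^{-2}e(v(z),d)\big).
\]
We may assume $\lambda^2\ge M$, and we put $d_\lambda:=(\lambda^2/M)^{1/\bar q}$. Then $|v|\le d_\lambda$ on $E$. Only parameters $d\le c\,d_\lambda$ will occur, with $c$ independent of $M$. For these, the radius and the length of $Q(z,d)$ are at most $cM^{-1/2}$. So for large $M$ all cylinders below lie in $Q_2$.

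\emph{Step 1: cylinders centered in $E$.} Let $z\in E$ and $a:=v(z)$. The map
\[
w(y,t'):=d^{-1}\Big(v\big(x+\lambda^{-1}d\,y,\ t+\lambda^{-2}e(a,d)\,t'\big)-a\Big)
\]
solves $\partial_{t'}\beta(w)-\Delta w=\Div\tilde F$ on $Q_8$. Here $\beta=\beta_{a/d}$, and $Dw$, $\tilde F$ correspond to $Dv/\lambda$, $F/\lambda$. Since $z\in E$ and $w(0,0)=0$, the bounds on the maximal functions and Poincar\'e's inequality give
\[
\iint_{Q_8}\big(|Dw|^2+M|\tilde F|^2\big)\le c,\qquad\|w(0)\|_{W^{1,2}(B_8)}\le c .
\]
Let $\zeta\in C_0^\infty(B_8;[0,1])$ equal $1$ on $B_4$, and put $\phi(t'):=\int\zeta W_\beta(w(t'))$. By \eqref{W} and Sobolev's inequality, $\phi(0)\le c$. By \eqref{energy}, \eqref{W} and Poincar\'e's inequality,
\[
|\phi'|\le c\,\|Dw+\tilde F\|_{L^2(B_8)}\big(\|Dw\|_{L^2(B_8)}+1+\phi\big).
\]
Gronwall's lemma gives $\phi\le c$ at all times. Hence $(\beta,w,\tilde F)\in\mathcal S(Q_4,K_o)$ with $K_o=K_o(n,N,m)$. For $M$ large in terms of $K$, Lemma \ref{lem:tail} yields
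\begin{equation}\label{local}
\iint_{Q(z,d)\cap\{|Dv|>K\lambda\}}|Dv|^2\le c\,K^{2-\sigma}\lambda^2|Q(z,d)| .
\end{equation}
Moreover,
\begin{equation}\label{two}
|v(z')-v(z)|\le c\,d\qquad\text{for all }z'\in E\cap Q(z,d).
\end{equation}
Indeed, the bound on $\phi$ controls the mean of $w$ over the unit ball around the rescaled point $z'$ in its time slice. The bound $M_xH(z')\le\lambda^2$ controls the difference between this mean and the value at the center.

\emph{Step 2: cylinders in $O$.} For $z\in O\cap Q_1$ let
\[
d(z):=\inf\{d>0:\ z\in Q(z',d)\text{ for some }z'\in E\}.
\]
This number is positive, since $O$ is open and $v$ is bounded on $E$. The cylinder with center $z$, radius $d_\lambda/\lambda$ and half-length $d_\lambda^{q+1}/\lambda^2$ has measure $c(M)\lambda^{n(\varkappa-1)-2}$. By \eqref{max}, this exceeds $|O|$ for $\lambda\ge\lambda_o$. So the cylinder meets $E$, and $d(z)\le c\,d_\lambda$.

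Choose $z^*\in E$ with $z\in Q(z^*,2d(z))$. Let $S(z)\subset Q_{3/2}$ be the translate of $Q(z^*,\kappa d(z))$ with center $z$, where $\kappa=\kappa(n,N,m)$ is small. Suppose that $z'\in S(z)\cap E$. Then $z'\in Q(z^*,3d(z))$, so $|v(z')-v(z^*)|\le c\,d(z)$ by \eqref{two}. By \eqref{e},
\[
e\big(v(z^*),\kappa d(z)\big)\le c\,\kappa\,e\big(v(z'),\tfrac12d(z)\big).
\]
For small $\kappa$ this means $z\in Q(z',\frac12d(z))$, contradicting the definition of $d(z)$. Hence $S(z)\subset O$ up to a null set.

\emph{Step 3: covering.} By Vitali's selection according to the dyadic size of $d(z)$, there are countably many disjoint cylinders $S(z_i)$ with the following property. Each $S(z)$ meets some $S(z_i)$ with $d(z)\le2d_i$, where $d_i:=d(z_i)$.

For such a pair, the points $z,z^*,z_i^*$ have spatial distances at most $c\,d_i/\lambda$. Their time distances are at most $c\lambda^{-2}\max\{e(v(z^*),d_i),e(v(z_i^*),d_i)\}$. If the maximum is attained by the first entry, then $z_i^*\in Q(z^*,c\,d_i)$. In that case the two entries are comparable, by \eqref{two} and \eqref{e}. So in both cases $z\in Q(z_i^*,c\,d_i)$.

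Thus the cylinders $Q(z_i^*,c\,d_i)$ cover $O\cap Q_1$, and their total measure is at most $c\sum_i|S(z_i)|\le c|O|$. Since $|Dv|\le\lambda$ a.e.\ in $Q_1\setminus O$, summing \eqref{local} proves \eqref{level}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cz}}
Fix $\sigma\in(s,s_m)$. Suppose that $Dv\in L^{s_o}_{\rm loc}$ with $2<s_o<s$. We show that $Dv\in L^{s_1}_{\rm loc}$ for $s_1:=\min\{s,\varkappa s_o\}$. Starting from Theorem \ref{thm:known}, finitely many such steps prove the theorem.

Since $v$ is locally bounded in time with values in $L^{q+1}$, Poincar\'e's inequality and \eqref{emb} give $|v|^{\bar q}\in L_{\rm loc}^{\varkappa s_o/2}$. Hence $\Phi\in L^{s_1}_{\rm loc}$. Fix $p\in(1,s_o/2)$, and for $l\ge1$ put
\[
\Theta(\xi):=\xi^{s_o}\min\{\xi,l\}^{s_1-s_o}.
\]
Then $\Theta(|Dv|)$ is locally integrable.

Assume first that $Q_2$ is compactly contained in the domain. Multiply \eqref{level} by $\lambda^{-3}\Theta(\lambda)$ and integrate over $\lambda>\lambda_o$. By Fubini's theorem, the left-hand side is at least
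\[
c^{-1}K^{2-s_1}\iint_{Q_1\cap\{|Dv|>2K\lambda_o\}}\Theta(|Dv|).
\]
By \eqref{max} and $2p<s_o$, the right-hand side is at most $cK^{2-\sigma}\iint_{Q_2}\Theta(\sqrt H)$. Therefore
\begin{equation}\label{absorb}
\iint_{Q_1}\Theta(|Dv|)\le c\,K^{s_1-\sigma}\iint_{Q_2}\Theta(|Dv|)+c(K)\Big(\lambda_o^{s_1}+\iint_{Q_2}\Phi^{s_1}\Big),
\end{equation}
where $c$ does not depend on $K$ or $l$.

The system is invariant under $v\mapsto\rho^{-1}v(x_o+\rho x,t_o+\rho^{q+1}t)$, and this scaling preserves the values of $Dv$. Consider a translate of $Q_{2r}$ that is compactly contained in $\Omega_T$, with $r\le1$. Let $\phi(r')$ be the integral of $\Theta(|Dv|)$ over the concentric translate of $Q_{r'}$.

For $r\le r_1<r_2\le2r$, cover the translate of $Q_{r_1}$ by cylinders of radius $\rho=\frac14(r_2-r_1)$ and half-length $\rho^{q+1}$. We can arrange that their doubles lie in the translate of $Q_{r_2}$ and have overlap at most $c(n)$. Apply the rescaled form of \eqref{absorb} to each cylinder. Its last term is bounded by a constant times a negative power of $\rho$. Since $s_1<\sigma$, we may fix $K$ so large that summation gives
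\[
\phi(r_1)\le\tfrac12\phi(r_2)+A(r_2-r_1)^{-a},
\]
with $A$ and $a$ independent of $l$. The iteration lemma bounds $\phi(r)$ independently of $l$. Letting $l\to\infty$, we obtain $Dv\in L^{s_1}_{\rm loc}$. \qed

\end{document}
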